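# Maker–Breaker games are PSPACE-complete at bounded treedepth and at bounded bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagan, Hilaire, Oijid and Parreau asked for the complexity of the Maker–Breaker domination game parameterized by treewidth. We prove that the game is PSPACE-complete on graphs of constant treewidth. It remains so on bipartite graphs of constant treedepth, and on bipartite graphs of constant bandwidth. The same holds for general Maker–Breaker games. In particular, they are PSPACE-complete on the board {1,…,n} when every winning set lies in an interval of constant length.

## 1. Introduction

In the *Maker–Breaker game* on a hypergraph, Maker and Breaker alternately claim free vertices. Maker wins if she claims all the vertices of an edge, and Breaker wins otherwise. The *Maker–Breaker domination game* on a graph [7] is the case where the edges are the closed neighbourhoods. There Maker is called Staller and Breaker is called Dominator.

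### Previous results

Schaefer [16] proved that deciding the winner of a Maker–Breaker game is PSPACE-complete. This remains true with edges of size 6 [15] and even 4 [9], while size at most 3 is polynomial [10].

The domination game is PSPACE-complete on bipartite graphs and split graphs [7], and on graphs of bounded degree [14]. It is polynomial on forests and cographs [7], and on outerplanar graphs and block graphs [2]. Bagan, Hilaire, Oijid and Parreau [3] gave fixed-parameter algorithms for neighbourhood diversity, modular-width, P₄-fewness, distance to cluster and feedback edge number. They noted that the game is also fixed-parameter tractable in the treewidth and the number of moves together. They left treewidth alone open, as well as twin-width. To our knowledge, not even NP-hardness was known on a class of bounded treewidth, either for the domination game or for general Maker–Breaker games.

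Hardness at bounded width is known for two related kinds of problem. Quantified Boolean formulas are PSPACE-complete at bounded pathwidth [1], and scoring versions of Maker–Breaker games are PSPACE-complete on forests [12]. In those problems the order of play can be imposed by a quantifier prefix or by scores, at no cost in width. A Maker–Breaker game has neither device, so the order must be enforced by the board itself.

### New results

There is an absolute constant κ for which the following two theorems hold, whichever player starts.

**Theorem 1.** *Deciding the winner of the Maker–Breaker domination game is PSPACE-complete on*

- *(a) bipartite graphs of treedepth at most κ;*
- *(b) bipartite graphs of bandwidth at most κ.*

**Theorem 2.** *Deciding the winner of a Maker–Breaker game is PSPACE-complete on*

- *(a) hypergraphs whose incidence graph has treedepth at most κ;*
- *(b) hypergraphs on {1,…,n} in which every edge has at most 10 elements and lies within κ consecutive integers.*

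Thus, unless P = PSPACE, the domination game has no fixed-parameter algorithm, and no algorithm with running time $n^{f(k)}$, when $k$ is the treewidth, pathwidth, treedepth, clique-width or twin-width. By Theorem 1(b), this remains true for pathwidth and maximum degree together. Section 7 gives consequences for other games and shows that two natural further restrictions make the problem polynomial.

### Outline

The proof has three steps.

1. We simulate Geography by many constant-size games, called cells, whose moves must obey a simple global rule. The cells representing the two ends of an arc are not linked to each other. They recognise each other by comparing two numbers in unary, using the four-phase handshake of asynchronous circuits.
2. We remove the rule. Breaker may object to any move, and Maker must then convince a referee that the move was legal. Objections have two colours. This prevents Maker from repairing the position afterwards, and from gaining anything by calling the referee early.
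3. We realise the resulting game on a hypergraph, one cell at a time.

Checking a claim through an opponent's challenge is the idea behind refereed games [8]. Step 3 uses forcing sequences and pairings in the style of [16, 15, 9], and Galliot [9] also reduces from Geography. The only substantial external result needed for Theorems 1 and 2 is the hardness of Geography.

## 2. Preliminaries

Both problems are in PSPACE, since plays have linear length. Extra vertices never harm Breaker, so we may let him pass. To *pair* two free vertices means to claim one as soon as the opponent claims the other.

### Widths

The *incidence graph* of a hypergraph joins each edge to its vertices. An *elimination forest* of a graph is a rooted forest on its vertices in which, of any two adjacent vertices of the graph, one is an ancestor of the other. The *treedepth* is the least number of levels in such a forest. It is the maximum of the treedepths of the components, and deleting a vertex lowers it by at most one. The *bandwidth* is the least $b$ such that the vertices can be numbered with adjacent vertices differing by at most $b$. Both parameters are upper bounds on pathwidth and treewidth.

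Call $G'$ a *$b$-blow-up* of $G$ if some map $V(G')\to V(G)$ has fibres of size at most $b$ and sends adjacent vertices to equal or adjacent vertices. Replacing each node of an elimination forest by a path shows that $\mathrm{td}(G')\le b\cdot\mathrm{td}(G)$. If $G$ is a path, then $G'$ has bandwidth less than $2b$.

### Arenas

An *arena* has a finite set of *states*, one of them initial, and a finite set of *actions*. Each action is available at exactly one state and has a set of states as its *outcomes*. The digraph with an arc from $q$ to every outcome of every action at $q$ must be acyclic. A state is *terminal* if it has no action. The *size* of an arena is its total number of states and actions. We write $q\to q'$ for an action at $q$ whose only outcome is $q'$.

We use two games played on a family of disjoint arenas. Each arena has a current state, at first its initial state. In each *round*, Maker chooses an arena and an action at its current state. Breaker then chooses an outcome of that action, which becomes the current state of the arena.

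**Target games.** Every action has at least one outcome. We are given a family of nonempty sets of terminal states, called *targets*. Maker wins if at some time all the states of a target are current. She loses if the actions run out before this happens.

**Guarded games.** Here the arenas are called *cells*, and an action may have no outcome. Let $\Sigma_x$ be the set of states and actions of cell $x$. A *word* $u$ has one letter $u_x\in\Sigma_x$ for each cell $x$.

When Maker wants to use action $a$ in cell $x$, her *proposal* is the word with $a$ at $x$ and the current state at every other cell. The action is *legal* if the proposal satisfies a given predicate $R$, called the *rule*. Maker may use only legal actions. A player who has no available choice loses. In particular, Maker wins by legally using an action with no outcome.

We write rules in the following form. A *box* is a condition "$u_x\in S_x$ for all $x\in X$", where $X$ is a nonempty set of cells, called the *support*, and $S_x\subseteq\Sigma_x$. A *clause* is a disjunction of any number of boxes. The rule is

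$$R=\bigvee_i\bigwedge_j C_{ij},$$

where the $C_{ij}$ are clauses. We require $R$ to be false on every word that contains no action.

The *box graph* joins each occurrence of a box in $R$ to the cells of its support. A guarded game has *width at most $k$* if:

- every cell has size at most $k$;
- the rule has at most $k$ clauses in total;
- the box graph is given with an elimination forest of at most $k$ levels.

## 3. Guarded games of constant width are hard

In *Geography* we are given a bipartite digraph with sides $V_M$ and $V_B$, owned by Maker and Breaker, and a vertex $s\in V_M$. A marker starts on $s$. The owner of the marked vertex moves the marker along an arc. A player loses by having no arc to use, or by moving to a vertex already visited. Lichtenstein and Sipser [13] proved that deciding the winner is PSPACE-complete on bipartite digraphs of maximum degree 3.

**Lemma 3.** *There is a constant $k$ such that deciding the winner of guarded games of width at most $k$ is PSPACE-hard.*

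**Proof.** Take a Geography instance of maximum degree 3. Add a vertex $s_0\in V_B$ and an arc $e_1=s_0s$. Number the other arcs $e_2,\dots,e_m$.

*Cells.* For each arc $e=e_t$, create two sets $O_e$ and $I_e$ of $t$ cells each. These cells are called *out-ticks* and *in-ticks* respectively. A tick starts in the state fresh and has the two actions

$$\text{fresh}\to\text{active}\to\text{spent}.$$

Each vertex $v$ is also a cell. Its states are:

- new and old;
- $\mathrm{out}_e$ for each arc $e$ leaving $v$, called the *sending* states;
- $\mathrm{in}_f$ and $\mathrm{back}_f$ for each arc $f$ entering $v$, called the *receiving* states.

The cell $s_0$ starts in $\mathrm{out}_{e_1}$, and the other vertex cells start in new. The cell $v$ has the actions $\text{new}\to\mathrm{in}_f$, $\mathrm{out}_e\to\text{old}$ and $\text{old}\to\mathrm{back}_f$. It also has the following *playing actions*.

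- If $v\in V_M$, there is an action $\mathrm{in}_f\to\mathrm{out}_e$ for every $f$ entering $v$ and $e$ leaving $v$. At each $\mathrm{back}_f$ there is an action with no outcome.
- If $v\in V_B$, there is one action at each $\mathrm{in}_f$, whose outcomes are all the sending states of $v$. There is no action at $\mathrm{back}_f$.

All cells are acyclic and have bounded size.

*Rule.* An action is legal exactly when all the conditions in its row hold.

| Row | Action | Local condition | Some cell is | No cell is |
|---|---|---|---|---|
| 1 | new → $\mathrm{in}_f$, or old → $\mathrm{back}_f$ | | | receiving |
| 2 | fresh → active, in $O_e$ | the tail of $e$ is in state $\mathrm{out}_e$ | receiving | an active tick |
| 3 | fresh → active, in $I_f$ | the head of $f$ is in state $\mathrm{in}_f$ or $\mathrm{back}_f$ | an active out-tick | an active in-tick |
| 4 | active → spent, in an out-tick | | an active in-tick | |
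| 5 | active → spent, in an in-tick | | | an active out-tick |
| 6 | $\mathrm{out}_e$ → old | all ticks of $O_e$ are spent | | an active tick |
| 7 | playing action at $\mathrm{in}_f$ or $\mathrm{back}_f$ | all ticks of $I_f$ are spent | | sending |

*Width.* The rule is a disjunction over the seven rows. Each row is a conjunction of at most three clauses.

- The first clause has one box for each action $a$ of the row. This box says that the cell of $a$ has the letter $a$ and that the local condition holds.
- A "some cell" condition is a disjunction of boxes with one-cell supports.
- A "no cell" condition is a single box.

The first clause makes the rule false on words with no action.

Delete the six "no cell" boxes from the box graph. The cells of any remaining component lie in a single group, consisting of a vertex $v$, the out-ticks of the arcs leaving $v$, and the in-ticks of the arcs entering $v$. In that component, delete $v$ and the boundedly many first-clause boxes of the actions of $v$. Each remaining box now has at most one neighbour, so only stars and isolated vertices remain. This gives an elimination forest with a bounded number of levels.

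*Correctness.* Suppose that a play of Geography, with $s_0$ prepended, has followed a path from $s_0$ to $v$, and that the arc $e=vv'$ has just been chosen. The corresponding *checkpoint* is the following position:

- $v$ is in state $\mathrm{out}_e$, the earlier vertices of the path are old, and all other vertices are new;
- the ticks of the arcs of the path are spent, and all other ticks are fresh.

The initial position is the checkpoint for $e_1$. We follow the play from a checkpoint.

At first only row 1 is legal. Indeed, rows 2, 3 and 7 need a receiving cell, rows 4 and 5 need an active tick, and row 6 needs $O_e$ to be spent. So Maker puts some cell into a state $\mathrm{in}_f$ or $\mathrm{back}_f$. The choice $f=e$ is available to her. Row 1 is then illegal until that cell takes a playing action.

While $v$ is sending, row 7 is illegal as well. The only row that can be used is then determined by the active ticks.

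| Active ticks | Only possible row |
|---|---|
| none | row 2 if $O_e$ has a fresh tick, and row 6 otherwise |
| one out-tick | row 3, which needs a fresh tick of $I_f$ |
| one out-tick and one in-tick | row 4 |
| one in-tick | row 5 |

Each cycle through rows 2, 3, 4, 5 spends one tick of $O_e$ and one tick of $I_f$. If $I_f$ had fewer than $|O_e|$ fresh ticks at the checkpoint, Maker gets stuck at row 3.

Otherwise she reaches row 6. After it, no cell is sending and no tick is active, so only row 7 can be legal. If $I_f$ had more than $|O_e|$ fresh ticks, its local condition fails and Maker is stuck.

At the checkpoint, $I_f$ has either $0$ or $|I_f|$ fresh ticks. Different arcs have different positive sizes. Hence Maker loses unless she chose $f=e$. If she did, the play reaches a position in which $v'$ is receiving and the conditions of row 7 hold. There are two cases.

- If $v'$ was visited before, it is in state $\mathrm{back}_e$. Maker wins if $v'\in V_M$ and loses if $v'\in V_B$. Either way, the player who chose $e$ loses.
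- Otherwise $v'$ is in state $\mathrm{in}_e$. Its owner loses if no arc leaves $v'$. If some arc does, the owner chooses one, and the position is the next checkpoint.

These are the rules of Geography, so the two games have the same winner. The construction has $O(m^2)$ ticks and takes polynomial time. ∎

## 4. Removing the rule

In this section, "bounded" means bounded by a function of $k$.

A target game is *shallow* if its arenas have bounded size and the graph joining each target to the arenas it meets has bounded treedepth.

A target game is *thin* if its states are assigned integer *levels* such that:

- each level has boundedly many states, each with boundedly many actions;
- the outcomes of an action at level $t$ lie in levels $t$ and $t+1$;
- each target has at most two states and lies within one level.

**Lemma 4.** *Fix $k$. From a guarded game of width at most $k$, one can construct in polynomial time a shallow target game and a thin target game, both with the same winner as the guarded game.*

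Both target games have one arena $\hat x$ for each cell $x$, and one further arena called the *referee*. They differ only in the referee and the targets.

### 4.1 Objections and reports

The arena $\hat x$ contains the states and actions of $x$, which we call *original*. For each *colour* $r\in\{0,1\}$ we make two additions.

- Each original action $a$ gets a new outcome $(a,r)$. By choosing it, Breaker *objects with colour $r$*.
- For each $S\subseteq\Sigma_x$ there is a new terminal state $[x,r,S]$, called a *report of colour $r$*. We add an action $q\to[x,r,S]$ for each original state $q\in S$, and an action $(a,r)\to[x,r,S]$ for each original action $a\in S$.

Every action now has an outcome, and $\hat x$ is acyclic and has bounded size.

At any time, the *$r$-reading* of $\hat x$ is:

- $q$, if its current state is the original state $q$;
- $a$, if its current state is $(a,r)$;
- a new symbol $\bot$, if its current state is $(a,1-r)$;
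- its $r$-reading just before it reported, if its current state is a report.

Two facts follow directly from the definitions.

**(F1)** If $\hat x$ is in state $[x,r,S]$, then its $r$-reading belongs to $S$.

**(F2)** If $\hat x$ has not reported and its $r$-reading belongs to $S\subseteq\Sigma_x$, then Maker can move it to $[x,r,S]$ in one round.

From now on words may contain $\bot$. A word is *valid* if it contains no $\bot$ and satisfies $R$.

### 4.2 What the referee must do

The initial state of the referee has two actions, *declare 0* and *declare 1*. Each has one outcome, and they lead to disjoint parts of the arena. Every target consists of one terminal state in part $r$ of the referee, for some $r$, together with reports of colour $r$ in distinct arenas.

A terminal state of the referee *accepts* a word $u$ if it lies in a target all of whose reports $[x,r,S]$ satisfy $u_x\in S$. We need the following property.

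**(Ref)** Fix a colour $r$ and a word $u$, and consider play in the referee alone after Maker declares $r$. If $u$ is valid, Maker can force a terminal state that accepts $u$. If $u$ is not valid, Breaker can avoid all such states.

**Claim.** *If (Ref) holds, the target game and the guarded game have the same winner.*

**Proof.** Suppose that Maker wins the guarded game. She follows her winning strategy until Breaker objects. He must do so eventually, because her strategy ends with an action that has no original outcome.

Say he objects with colour $r$. The word $u$ of $r$-readings is her last proposal, so it is valid. She declares $r$ and forces the referee to a state accepting $u$. By (F2), she can then make all the reports of a target containing that state, and she wins.

Now suppose that Breaker wins the guarded game. Before Maker declares, he answers her original actions as follows.

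- As long as all of them have been legal, he follows his winning strategy. That strategy always supplies an original outcome. In this simulation, a cell that has reported stays in its last original state.
- At the first illegal one, he objects with colour 0.
- At every later one, he objects with colour 1.

Maker cannot win without declaring. Suppose that she declares $r$, and let $u$ be the word of $r$-readings at that moment. Then $u$ is not valid, as the following cases show.

- If there has been no objection, then $u$ contains no action.
- If there has been an objection of colour $1-r$, then $u$ contains $\bot$.
- In the remaining case, $r=0$ and there has been exactly one objection. No original action has been played since then, so $u$ is the illegal proposal to which Breaker objected.

From now on, Breaker objects to every original action with colour $1-r$. Hence the $r$-reading of each $\hat x$ is always either $u_x$ or $\bot$. In the referee, he avoids the states that accept $u$.

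Suppose that a target is reached. Its reports have colour $r$. For each such report $[x,r,S]$, fact (F1) says that the $r$-reading of $\hat x$ is in $S$. This reading is therefore not $\bot$, so $u_x\in S$. Thus the state of the referee accepts $u$, a contradiction. ∎

It remains to build two referees that satisfy (Ref).

### 4.3 A shallow referee

Add to each conjunction of $R$ one more clause, consisting of the single box "$u_x\in\Sigma_x$ for all cells $x$". The resulting formula $\bigvee_i\bigwedge_j C_{ij}$ holds exactly on the valid words.

After declaring $r$, Maker has one action for each index $i$. Its outcomes are terminal states $(r,i,j)$, one for each clause $C_{ij}$. For every box "$u_x\in S_x$ for all $x\in X$" of $C_{ij}$, create the target

$$\{(r,i,j)\}\ \cup\ \{[x,r,S_x]:x\in X\}.$$

The state $(r,i,j)$ accepts $u$ exactly when $u$ satisfies $C_{ij}$. Since Maker chooses $i$ and Breaker chooses $j$, (Ref) holds.

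The referee has bounded size. In the graph joining targets to arenas, delete the referee and the at most $2k$ targets of the added clauses. What remains is a 2-blow-up of the box graph. So the game is shallow.

### 4.4 A thin referee

We first evaluate $R$ with bounded memory. Traverse the elimination forest of the box graph depth first, and read the letter of each cell on entering it. Let $x_1,\dots,x_N$ be the cells in the order in which they are read. Store:

- the letter of each cell on the path from the root to the current node;
- for each box on that path, whether all the letters of its support read so far satisfy it;
- for each clause, whether one of its boxes has been found true.

These data can be maintained during the traversal. On entering a box, the cells of its support that have already been read are its ancestors, so their letters are stored. On entering a cell, the adjacent boxes that have already been entered are its ancestors, so their bits can be updated. On leaving a box, its whole support has been read, so the bit of its clause can be updated. At the end, the clause bits determine $R(u)$.

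We thus obtain, in polynomial time, sets $M_0=\{\mu_0\},M_1,\dots,M_N$ of bounded size, maps

$$\delta_t:M_{t-1}\times\Sigma_{x_t}\to M_t,$$

and a set $F\subseteq M_N$. Reading a word without $\bot$ from $\mu_0$ ends in $F$ exactly when the word satisfies $R$.

The referee has a state $(r,t,\mu)$ for each colour $r$, each $0\le t\le N$ and each $\mu\in M_t$. Declaring $r$ leads to $(r,0,\mu_0)$. For $1\le t\le N$, the state $(r,t-1,\mu)$ has one action for each letter $\sigma\in\Sigma_{x_t}$. This action has two outcomes: the state $(r,t,\delta_t(\mu,\sigma))$, and a terminal *challenge* state $\langle r,t,\sigma\rangle$. The targets are

$$\{\langle r,t,\sigma\rangle,\ [x_t,r,\{\sigma\}]\}\quad\text{for all } r,t,\sigma,\qquad\text{and}\qquad \{(r,N,\mu)\}\quad\text{for } \mu\in F.$$

If $u$ is valid, Maker spells out $u$, and every terminal state that can result accepts $u$.

If $u$ is not valid, Breaker challenges the first letter that differs from the corresponding letter of $u$. That challenge state does not accept $u$. If no letter differs, then $u$ has no $\bot$ and violates $R$, so the final state lies in no target. Hence (Ref) holds.

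Give level $t$ to the states of $\hat x_t$ and to the states $(r,t,\mu)$ and $\langle r,t,\sigma\rangle$. Give level 0 to the initial state of the referee. The game is then thin. This completes the proof of Lemma 4. ∎

## 5. From target games to hypergraphs

No initial state is terminal in the games of Section 4, and we assume this below. We also delete the unreachable states of each arena and the targets containing them.

**Lemma 5.** *From a target game one can construct in polynomial time a hypergraph $H$, with no isolated vertex, on which Maker wins moving first if and only if she wins the target game. Moreover:*

- *if the game is shallow, the incidence graph of $H$ has bounded treedepth;*
- *if the game is thin, the incidence graph of $H$ is a bounded blow-up of a path, and all edges have size at most 10.*

**Proof.**

*Binary choices.* We first turn each arena into an acyclic digraph. Every node that is not a sink will have an owner and exactly two successors. All states are nodes.

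Let $a$ be an action with outcomes $o_1,\dots,o_h$. Create Breaker nodes $b_1,\dots,b_{h-1}$ and put $b_h=o_h$. For $i<h$, give $b_i$ the successors $o_i$ and $b_{i+1}$. Call $b_1$ the *entry* of $a$.

Let $q$ be a state with actions $a_1,\dots,a_d$, where $d\ge1$. Take Maker nodes $q_1=q,q_2,\dots,q_d$ and a new sink $q_{d+1}$. For $i\le d$, the successors of $q_i$ are the entry of $a_i$ and $q_{i+1}$.

A round of the target game now corresponds to moving a token through Maker nodes and then Breaker nodes, with each step chosen by the owner of the node.

*The hypergraph.* Each non-initial node $v$ gets an ordered set $K_v$ of three new vertices, called its *key*. For an initial node put $K_v=\varnothing$. For a Maker node put $P_v=K_v$. For a Breaker node put $P_v=K_v\cup\{m_v\}$, where $m_v$ is a new vertex.

Each arc $e=vz$ gets a sequence $p^e_1,\dots,p^e_5$. The first two terms are new vertices, and the last three are the vertices of $K_z$.

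Let $v$ be a node with outgoing arcs $e$ and $f$. The *edges of $v$* are:

- the *fork edge* $P_v\cup\{p^e_1,p^f_1\}$;
- for $g\in\{e,f\}$, the *step edges* $P_v\cup\{p^g_1,\dots,p^g_j,c^g_j\}$, where each $c^g_j$ is a new vertex. Here $2\le j\le5$ if $v$ is a Maker node, and $1\le j\le5$ if $v$ is a Breaker node.

The vertices and edges created for one arena form its *gadget*. Finally, each target $T$ gives a *target edge* $\bigcup_{v\in T}K_v$. Every vertex lies in an edge.

*Regular play.* In each gadget we keep track of a token, which starts on the initial node. When the token is on $v$, Maker owns $K_v$. If $v$ is not a sink, regular play proceeds as follows.

- At a Maker node, Maker selects an arc $e$ by claiming $p^e_1$. Breaker claims $p^f_1$, where $f$ is the other arc. Then, for $j=2,\dots,5$, Maker claims $p^e_j$ and Breaker claims $c^e_j$.
- At a Breaker node, Maker claims $m_v$. Breaker selects an arc $e$ by claiming $p^f_1$, where $f$ is the other arc. Then, for $j=1,\dots,5$, Maker claims $p^e_j$ and Breaker claims $c^e_j$.

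When Maker claims $p^e_5$, the token moves to the head of $e$. All the prescribed vertices are free when they are needed, because the digraph is acyclic and Breaker claims no key vertex in regular play. At the end of this sequence, Breaker owns a vertex in every edge of $v$.

*Suppose that Maker wins the target game.* She carries out her strategy by regular moves, one round at a time. We check that Breaker must reply regularly.

Each of her moves $p^e_j$ leaves an edge in which she owns every vertex except the regular reply. After her move $m_v$, there are three edges in which she lacks only

$$\{c^e_1,p^e_1\},\qquad\{p^e_1,p^f_1\},\qquad\{p^f_1,c^f_1\}$$

respectively. If Breaker claims neither $p^e_1$ nor $p^f_1$, then two of these pairs with a common vertex are still free. Maker claims the common vertex and wins on her next move.

So Breaker must always reply regularly. The tokens then reach a target, and Maker owns its target edge.

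*Suppose that Breaker wins the target game.* He always answers in the gadget where Maker has just played. As long as her moves in that gadget are regular, he replies regularly.

He also simulates a play of the target game. When a token passes from a node $q_i$ to the entry of $a_i$, he regards $a_i$ as played. He immediately chooses its outcome according to his winning strategy. At the Breaker nodes that follow, he steers that token to this outcome. Consequently, whenever a token is on a state, that state is current in the simulation.

Suppose that Maker makes her first irregular move $y$ in some gadget, whose token is on $v$. Breaker answers according to one of four cases.

1. *An arc $e$ has been selected, and the next regular move was $p^e_j$.* He claims $p^e_j$, which hits the remaining step edges of $e$. His earlier replies hit all the other edges of $v$.
2. *The node $v$ is a Breaker node, and play at $v$ has not begun.* He claims $m_v$, which hits all the edges of $v$.
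3. *The node $v$ is a Maker node, and play at $v$ has not begun.* Name its arcs $e,f$ so that $y\ne p^f_2$. Since $y$ is irregular, it is neither $p^e_1$ nor $p^f_1$. He claims $p^e_1$, which hits the fork edge and the step edges of $e$. He pairs $p^f_1$ with $p^f_2$. Both of these lie in every step edge of $f$.
4. *The node $v$ is a sink.* He passes.

Now let $z$ be any node of this gadget that the token has not visited. Either Breaker has just claimed a vertex of $K_z$, or every vertex of $K_z\setminus\{y\}$ is free. In the latter case he pairs two free vertices of $K_z$. All the pairs are disjoint. For the rest of the game he follows this pairing in the gadget, and its token stays on $v$.

Maker therefore never completes the key of an unvisited node, and hence never completes an edge of such a node. The edges of the nodes that the token has left are already hit. Each edge of $v$ is hit or contains a pair. Regular moves do not complete a gadget edge either. So Maker never completes a gadget edge.

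If she completed a target edge, there would be a token on every state of that target, since these states are sinks. The target would then be reached in the simulation, contrary to Breaker's strategy. Hence Breaker wins on $H$.

*Widths.* In the shallow case, map the vertices and edges of each gadget to its arena, and map each target edge to its target. This exhibits the incidence graph of $H$ as a bounded blow-up of a graph of bounded treedepth.

In the thin case, give each new node the level of the state whose actions gave rise to it. Give the level of a node $v$ to its key, its edges, the vertex $m_v$, and the new vertices of its outgoing arcs. Give each target edge the level of its target. Each level receives boundedly many vertices and edges. An edge of level $t$ contains only vertices of levels $t$ and $t+1$. Thus the incidence graph is a bounded blow-up of a path.

Finally, gadget edges have size at most $4+5+1=10$, and in the thin case target edges have size at most 6. ∎

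## 6. Proofs of the theorems

**Proof of Theorem 2.** When Maker starts, combine Lemmas 3, 4 and 5. For (b), number the vertices level by level.

For the version in which Breaker starts, add a new vertex that forms an edge by itself. Breaker must claim it, and Maker then starts the original game. ∎

**Proof of Theorem 1.** We use the reduction of Duchêne, Gledel, Parreau and Renault [7]. Let $H$ be one of the hypergraphs just constructed. Let $G$ be its incidence graph with each edge $e$ represented by two vertices $e'$ and $e''$, both adjacent to exactly the vertices of $e$.

The graph $G$ is bipartite and is a 2-blow-up of the incidence graph. So it has bounded treedepth in the shallow case and bounded bandwidth in the thin case. Let Staller start on $G$ exactly when Maker starts on $H$.

If Breaker wins on $H$, Dominator follows Breaker's strategy on $V(H)$ and pairs each $e'$ with $e''$. Every $e'$ and $e''$ then gets a neighbour claimed by Dominator. So does every vertex of $H$, because it lies in an edge. Hence Dominator wins.

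If Maker wins on $H$, Staller follows Maker's strategy on $V(H)$ and pairs each $e'$ with $e''$. At some point Staller completes an edge $e$. At that moment, either Staller already owns one of $e',e''$, or both are free and Staller gets one on the next turn. Staller then owns the whole closed neighbourhood of that vertex and wins. ∎

## 7. Consequences and limits

**Corollary 6.** *The following problems are PSPACE-complete.*

1. *The Maker–Breaker total domination game [11], on bipartite graphs of bounded treedepth and on bipartite graphs of bounded bandwidth.*
2. *Deciding whether the first player wins a Maker–Maker game whose incidence graph has bounded treedepth. In this game, the first player to complete an edge wins.*
3. *Arc Kayles on graphs of bounded clique-width.*

**Proof.** Membership in PSPACE is clear in each case.

(1) In the proof of Theorem 1, Dominator's strategy gives every vertex a claimed neighbour. Staller's strategy prevents even ordinary domination.

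(2) We use a standard reduction (see Byskov [5]). Add a new vertex $x$ to every edge of $H$, and add an edge $\{x,y\}$ with $y$ new. To win, the first player must start with $x$, and the second player must answer with $y$. The rest is the Maker–Breaker game on $H$. The treedepth grows by at most 3.

(3) Bonnet [4] reduces the Breaker-first game on a hypergraph to Arc Kayles. After duplicating at most one hyperedge, he obtains his graph from the incidence graph by the following operations:

- attaching pendant paths of length at most two;
- adding isolated edges;
- adding two further vertices, with some incident edges;
- adding all edges between two disjoint vertex sets.

The first three operations preserve bounded treedepth. The last multiplies the clique-width by at most 3. Now apply Theorem 2(a). ∎

The next proposition limits how far the theorems can be strengthened. A graph has *vertex integrity* at most $k$ if it has a vertex set $X$ such that $|X|$ plus the order of the largest component of $G-X$ is at most $k$. This is the standard parameter between vertex cover number and treedepth.

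**Proposition 7.** *For each fixed $k$, the following are solvable in polynomial time:*

1. *the domination game on graphs of vertex integrity at most $k$;*
2. *Maker–Breaker games whose edges have size at most $k$ and whose incidence graph has treedepth at most $k$.*

**Proof.** (1) Find $X$ by exhaustive search. The *type* of a component of $G-X$ records its edges, its adjacencies to $X$, and who owns each of its vertices. There are boundedly many types. Up to isomorphism, a position is determined by the player to move, the ownership of $X$, and the number of components of each type. So there are polynomially many positions, and backward induction solves the game.

(2) In the incidence graph, label each vertex of the hypergraph 0 and each edge by its size. By Ding's theorem [6], graphs of bounded treedepth with labels from a finite set are well-quasi-ordered by label-preserving induced embeddings. Such an embedding preserves edge sizes, so it maps each hyperedge onto a whole hyperedge. It therefore preserves a win for Maker. Hence Maker wins exactly when one of finitely many minimal winning hypergraphs embeds in the input. This can be tested in polynomial time. ∎

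So, unless P = PSPACE, treedepth cannot be replaced by vertex integrity in Theorem 1(a), and unbounded edges are necessary in Theorem 2(a).

Our constant κ is large, and we have not tried to optimise it. The least treewidth at which the domination game becomes hard is unknown, and the case of treewidth 2 raised in [2, 3] remains open. Our gadgets contain cycles, so the questions of [3] on feedback vertex number and on distance to a union of stars also remain open.
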